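# Optimal approximation exponents for intersection covering problems

Claude

*Autonomous unpublished manuscript*

## Abstract

In an intersection covering problem, at least $k$ of $n$ requests must be satisfied in all of $h$ layers simultaneously. Cygan et al. gave an $\tilde O(k^{1-1/h})$-approximation for the set cover and facility location versions, in time exponential in $h$. In the worst case their ratio is $\tilde O(n^{1-1/h})$. We give an $\tilde O(n^{(h-1)/(3h-2)})$-approximation that runs in polynomial time even for unbounded $h$. The exponent is $1/4$ for two layers and is always below $1/3$. We also remove the logarithmic factor from the bound in $k$. Under the randomized Satisfiability Hypothesis, we show that both exponents are optimal for every $h\ge2$.

## 1. Introduction

An instance of *Intersection $k$-Facility Location* has $n$ clients and $h\ge2$ disjoint facility sets $\mathcal F_1,\dots,\mathcal F_h$, called layers. There are opening costs $o(f)\ge0$ and connection costs $d(x,f)\in[0,\infty]$, which need not be metric. A client is *served* if it is connected to an open facility in every layer. The goal is to serve at least $k$ clients at minimum total cost, denoted $\mathrm{opt}$.

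*Intersection $k$-Set Cover* is the special case $d\in\{0,\infty\}$. In *Intersection $k$-MST* there are $h$ metrics on $n$ nodes, and we buy one tree per metric so that at least $k$ nodes lie in all the trees. Write $N$ for the input size, and put
$$\theta=1-\frac1h,\qquad \alpha=\frac{h-1}{3h-2}=\frac1{2+1/\theta}.$$

### Previous results

Cygan, Grandoni, Leonardi, Mucha, Pilipczuk and Sankowski [1] obtained ratio $4k^\theta\log^{1/h}k$ in time $N^{O(h)}$ for facility location and set cover, and ratio $16k^\theta$ for $k$-MST. They asked about the large gap between upper and lower bounds, and noted that their hardness results do not depend on $h$. I know of no later improvement for the general set cover or facility location problem. The closest results are these.

* If each request lies in only one set per layer, the problem is a weighted case of Minimum $k$-Union. That problem has an $O(n^{1/4+\varepsilon})$-approximation [2]. The idea behind the earlier $O(\sqrt n)$ bound [3] extends to overlapping sets and gives $\tilde O(\sqrt n)$.
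* Two-layer Intersection $k$-MST reduces to Steiner $k$-Forest, for which Chlamtáč [4] recently obtained ratio $n^{0.3+\varepsilon}$.
* Hardness $k^{1/2-\varepsilon}$ follows from average-case assumptions [4, 5]. Worst-case assumptions gave subpolynomial hardness, through Densest $k$-Subgraph [1, 6].

### New results

**Theorem 1.** Intersection $k$-Facility Location, and hence Intersection $k$-Set Cover, has deterministic approximation algorithms with

* **(a)** ratio $O(n^{\alpha}\log^5 n)$ and running time $N^{O(1)}$, with all constants independent of $h$;
* **(b)** ratio $4k^{\theta}$ and running time $N^{O(h)}$.

| Worst-case exponent of $n$ | $h=2$ | $h=3$ | $h=4$ | $h\to\infty$ |
|---|---|---|---|---|
| Cygan et al. | $1/2$ | $2/3$ | $3/4$ | $1$ |
| Theorem 1(a) | $1/4$ | $2/7$ | $3/10$ | $1/3$ |

Section 2.4 also observes that known tools give ratio $O(n^{1/4+\varepsilon})$ for Intersection $k$-MST, for all $h$.

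The lower bounds use the randomized form of the Satisfiability Hypothesis of Stearns and Hunt, also called Almost-ETH. It is not contradicted by the recent refutations of ETH; see [7].

> **Randomized SH.** For no constant $c>0$ does 3SAT with $\nu$ clauses have a bounded-error algorithm running in time $2^{O(\nu^{1-c})}$.

**Theorem 2.** Assume randomized SH. For all fixed $h\ge2$ and $\varepsilon>0$, unit-cost Intersection $k$-Set Cover with $h$ layers has no polynomial-time $n^{\alpha-\varepsilon}$-approximation.

**Theorem 3.** Assume randomized SH. For all fixed $h\ge2$ and $\varepsilon>0$, the $h$-layer intersection versions of $k$-Set Cover, $k$-MST and metric $k$-Facility Location have no polynomial-time $k^{\theta-\varepsilon}$-approximation.

Under this hypothesis, both exponents in Theorem 1 are therefore optimal. Moreover, for $h\ge3$ the exponent $1/4$ of [2] cannot be extended to overlapping sets.

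Auxiliary notation is local to each section.

## 2. Algorithms

A *step* for target $k$ is a partial solution serving between $1$ and $k$ clients. Its *price* is its cost per served client.

We repeatedly take a step, remove its clients and reduce the target. When the remaining target is $j$, at least $j$ remaining clients can still be served at cost $\mathrm{opt}$. If we always find a step of price at most $\pi(j)$, with $\pi$ nonincreasing, then the total cost is at most
$$\sum_{j=1}^k\pi(j).\tag{1}$$
So it suffices to construct one step. In Sections 2.1–2.3, $k$ denotes the current target, while $n$ remains the original number of clients.

For a facility set $F$, define the residual cost of a client by
$$c_F(x)=\sum_{i=1}^h\ \min_{f\in\mathcal F_i}\big(d(x,f)+o(f)\,\mathbf 1[f\notin F]\big).$$
Any client set $W$ can be served at cost at most $o(F)+\sum_{x\in W}c_F(x)$.

### 2.1 Two tools

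At the start, guess $B$ with $\mathrm{opt}\le B\le2\,\mathrm{opt}$. Only $O(\log n)$ guesses are needed: the $k$-th smallest value $c$ of $c_\emptyset$ satisfies $c\le\mathrm{opt}\le kc$, and the case $c=0$ is trivial. Delete all facilities with $o(f)>B$, and then all clients with $c_\emptyset(x)>B$.

Put $b=B/k$ and $L=1+\log_2n$. We use the following fact twice:
$$a_1\ge\dots\ge a_s\ge0,\ \ s\le n\quad\Longrightarrow\quad \max_j\, ja_j\ \ge\ \frac1L\sum_j a_j.\tag{2}$$
It holds because the harmonic number $H_n$ is at most $L$.

**Lemma 4.** Suppose that a given client set $W$ contains an unknown nonempty set $Q$ that can be served at cost at most $B$. In polynomial time we can serve a nonempty subset of $W$ at cost at most $L^2B/|Q|$ per client.

*Proof.* Minimize $\sum_f o(f)y_f+\sum_{x,f}d(x,f)\xi_{xf}$ over nonnegative variables, subject to
$$\xi_{xf}\le y_f,\qquad \sum_{f\in\mathcal F_i}\xi_{xf}\ge z_x\quad(x\in W,\ i\in[h]),\qquad \sum_{x\in W}z_x=1.$$
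The optimum is at most $B/|Q|$. By (2), for some $j$ there are $j$ clients with $z_x\ge1/(jL)$. Multiplying the solution by $jL$ fractionally serves these clients in every layer. The greedy algorithm for nonmetric facility location costs at most $H_n$ times the LP optimum [8]. Apply it in each layer. ∎

**Lemma 5.** Given $F$ and a nonempty $W$ with $o(F)\le\lambda|W|$ and $c_F(x)\le\beta$ for all $x\in W$, we can find a step of price at most $2\lambda(n/k)^\theta+\beta+Lb$.

*Proof.* If $|W|\le k$, serve $W$. Otherwise let $r=\lfloor(|W|/k)^{1/h}\rfloor$. Split each $F\cap\mathcal F_i$ into $r$ groups by always adding the next facility to the lightest group. Each group costs at most $o(F\cap\mathcal F_i)/r+B$. The term $B$ is needed only when $r\ge2$, and then $h\le L$.

Give each client a type in $[r]^h$. Its $i$-th entry is the group of the facility attaining the $i$-th minimum in $c_F(x)$, or $1$ if that facility is outside $F$. Some $k$ clients share a type. Opening only the groups of that type preserves their residual costs. They can thus be served at cost
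$$\lambda|W|/r+LB+k\beta\ \le\ k\big(2\lambda(n/k)^\theta+Lb+\beta\big).\qquad∎$$

### 2.2 Proof of Theorem 1(a)

Let $\rho=\lceil n^\alpha\rceil$, so that $n\le\rho^{2+1/\theta}$. By (1), it suffices to find a step of price $O(L^4\rho b)$.

**Case $k\le\rho$.** The cheapest single client costs at most $B\le\rho b$.

**Case $k\ge\rho^2$.** Lemma 4, applied to all clients, gives a partial solution of cost at most $L^2b$ per client. At least half of its clients have connection cost at most $2L^2b$. Apply Lemma 5 to them with $\lambda=\beta=2L^2b$. Since $(n/k)^\theta\le\rho$, the price is $O(L^2\rho b)$.

**Case $\rho<k<\rho^2$.** Buying high-degree items and then searching the neighbourhood of one guessed item is an idea from [2]. The potential below makes it work for overlapping sets, arbitrary costs and unbounded $h$.

Set $\beta=4\rho b$ and
$$p_F(x,f)=\frac{c_F(x)-c_{F\cup\{f\}}(x)}{\beta+c_F(x)}.$$
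Note that $0\le p_F(x,f)\le o(f)/\beta$.

Let $U_0$ be the set of all clients. While $U_j\neq\emptyset$, run round $j$:

1. Start with $F=\emptyset$.
2. While some $f\notin F$ satisfies $\sum_{x\in U_j}p_F(x,f)\ge\rho\,o(f)/b$, add it to $F$.
3. Put $U_{j+1}=\{x\in U_j:c_F(x)\le\beta\}$. Stop if $|U_{j+1}|\ge|U_j|/2$.

The potential $\sum_{x\in U_j}\ln(1+c_F(x)/\beta)$ is nonnegative and starts at most at $|U_j|\ln(1+k)\le L|U_j|$. Adding $f$ lowers it by
$$\sum_{x\in U_j}-\ln\big(1-p_F(x,f)\big)\ \ge\ \rho\,o(f)/b.$$
Hence $o(F)\le Lb|U_j|/\rho$.

If we stop in item 3, apply Lemma 5 to $U_{j+1}$ with $\lambda=2Lb/\rho$. Since $(n/k)^\theta\le\rho^{1+\theta}\le\rho^2$, the price is $O(L\rho b)$.

Otherwise all clients disappear within $L$ rounds. Fix a solution of cost at most $B$ that serves $k$ clients, and let $F^*$ be its facilities. At least $k/2$ of its clients have total connection cost at most $2b$. In some round $j$, a set $Q$ of at least $k/(2L)$ of these clients disappears. Let $F$ be the final facility set of that round, and write $p=p_F$.

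Each $x\in Q$ has $c_F(x)>\beta\ge4b$. Adding to $F$ the facility of $F^*$ that serves $x$ in layer $i$ makes the $i$-th term of $c_F(x)$ at most the corresponding connection cost. Summing over the layers,
$$\sum_{f\in F^*}p(x,f)\ \ge\ \frac{c_F(x)-2b}{\beta+c_F(x)}\ \ge\ \frac14 .$$
Since $o(F^*)\le kb$, some $f\in F^*$ has $\sum_{x\in Q}p(x,f)$ positive and at least $o(f)/(8Lb)$. Positivity implies $f\notin F$ and $o(f)>0$.

By (2), there is a value $\tau=p(x,f)>0$ such that $W=\{x'\in U_j:p(x',f)\ge\tau\}$ satisfies
$$\tau\,|W\cap Q|\ \ge\ \frac{o(f)}{8L^2b}.$$
We have $\tau\le o(f)/\beta$. Because $f$ was not added in item 2, we also have $\tau|W|\le\rho\,o(f)/b$. Consequently
$$|W\cap Q|\ge\frac{\rho}{2L^2},\qquad |W|\le8L^2\rho\,|W\cap Q|.$$

Apply Lemma 4 to $W$. By the first inequality, the cost per client is at most $2L^4kb/\rho\le2L^4\rho b$. This suffices if at most $k$ clients are served. By the second inequality, the total cost is at most $8L^4\rho B$. So if more than $k$ clients are served, keeping any $k$ of them gives price at most $8L^4\rho b$.

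The algorithm tries all of the polynomially many triples $(j,f,\tau)$ and takes the best step. ∎

### 2.3 Proof of Theorem 1(b)

This is a nonrecursive version of the argument in [1]. Let $\kappa=k^{1/h}$. We find a step of price at most $2\,\mathrm{opt}/\kappa$. Then (1) gives ratio at most $2k^\theta/\theta\le4k^\theta$.

Fix a solution of cost at most $\mathrm{opt}$ serving $k$ clients. Let $j\le h-1$ be maximal such that some $j$ of its facilities, from distinct layers, have at least $\kappa^{h-j}$ assigned clients in common. The value $j=0$ qualifies. Call these facilities $F$ and these clients $K$, and put $B'=\mathrm{opt}-o(F)$. Guess $F$ in time $N^{O(h)}$.

Suppose $j<h-1$. By maximality, each facility of the solution in another layer serves fewer than $|K|/\kappa$ clients of $K$. As $|K|/\kappa\ge1$, this gives $\sum_{x\in K}c_F(x)\le B'|K|/\kappa$. Serving the $\lceil\kappa\rceil$ clients of smallest residual cost has price at most $(o(F)+B')/\kappa$.

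Suppose $j=h-1$. A *star* is a facility of the remaining layer together with a nonempty set of unserved clients. Its cost is the opening cost plus the costs of connecting those clients to it and to the facilities of $F$. While $s<\kappa/2$ clients are served, add a star of minimum price among those with at most $\lceil\kappa\rceil-s$ clients. Such a star is found by sorting.

Any $\lceil\kappa\rceil-s>\kappa/2$ unserved clients of $K$ split into stars of total cost at most $B'$. So each chosen star has price at most $2B'/\kappa$. Including the cost of $F$, the step has price at most $2\,\mathrm{opt}/\kappa$. ∎

### 2.4 Intersection $k$-MST

**Proposition 6.** For every fixed $\varepsilon>0$, Intersection $k$-MST has a randomized polynomial-time $O(n^{1/4+\varepsilon})$-approximation, for arbitrary $h$.

*Proof.* Embed each metric into a dominating random tree with expected stretch $O(\log n)$ [9]. Guess a node $r$ common to the optimal trees. Let $P_x$ be the set of edges on the $x$–$r$ paths in the $h$ random trees.

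For the optimal node set $K$, the expected weight of $\bigcup_{x\in K}P_x$ is $O(\log n)\,\mathrm{opt}$. Conversely, shortcutting Euler tours turns any union of $k$ of the sets $P_x$ into a solution of at most twice its weight.

Guess an upper bound $B$, tight within a factor two, on the least weight of such a union; weight zero is trivial. Discard the sets of weight above $B$. Replace each remaining edge $e$ by $\lceil w(e)E/B\rceil$ unit elements, where $E$ is the total number of tree edges. This loses a constant factor. We must now choose $k$ of at most $n$ sets with smallest union, which [2] approximates within $O(n^{1/4+\varepsilon/2})$. ∎

## 3. Hardness in terms of $n$

We first encode 3SAT by locally consistent labels. We then show that, for an unsatisfiable formula, a small collection of labels has few agreements. Finally we hash the agreements into a small universe.

Fix $h$ and an even integer $m>\max(5,5/\varepsilon)$. Let the formula have $\nu$ clauses. All asymptotics are for $\nu\to\infty$. Put
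$$r=hm,\quad d=r+2,\quad Q=\lceil(5\nu)^{1/d}\rceil,\quad q=\lceil\sqrt Q\,\rceil,\quad \Lambda=2rQ^r,\quad t=\nu^m.$$
Let $\mathbb F=\mathbb F_p$ for a prime $p\ge(2rQ(ht)^r)^2$ with $p=\nu^{O(1)}$. Choose $ht$ independent uniform elements of $\mathbb F$, called *rows*.

**Lemma 7.** With probability $1-o(1)$, the rows are distinct and have the following property. For every nonzero polynomial $D$ in $r$ variables with individual degrees below $Q$, there is a set $Z_D$ of at most $\Lambda$ rows such that $D$ is nonzero on every $r$-tuple of distinct rows outside $Z_D$.

*Proof.* Distinctness fails with probability at most $(ht)^2/p=o(1)$. By the Schwartz–Zippel lemma, the probability that some $D$ vanishes on $2Q^r$ disjoint $r$-tuples of draws is at most
$$p^{Q^r}\big((ht)^r\,rQ/p\big)^{2Q^r}\le2^{-2Q^r}.$$
Outside this event, let $Z_D$ be the union of a maximal family of disjoint tuples on which $D$ vanishes. ∎

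Assume from now on that the conclusion of Lemma 7 holds.

### 3.1 Labels

The encoding is in the style of the Aaronson–Wigderson protocol [10]. Replace each clause by the equation saying that its literals and two new Boolean slack variables sum to $3$. Split the at most $5\nu$ variables into $q$ blocks of length $\ell=\lceil5\nu/q\rceil$. The formula is satisfiable exactly when the resulting system
$$\sum_{i=1}^qA_iw_i=b\in\mathbb F^\nu$$
has a solution with all $w_i\in\{0,1\}^\ell$. Let $A(y)$ be the matrix polynomial of degree below $q$ with $A(i)=A_i$ for $i\in[q]$.

Identify each vector of length at most $Q^d$, padded with zeros, with the coefficient vector of a polynomial in $z=(z_1,\dots,z_d)$ of individual degrees below $Q$. Let $\mathcal V$ be the space of triples of such polynomials. For $w\in\mathbb F^\ell$, define
$$\Psi(y,w)=\big(w,\ w\circ w-w,\ A(y)w\big)\in\mathcal V,$$
where $\circ$ is the coordinatewise product of vectors.

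For a row $a$, let $C_a$ be the set of points $(y,z)\in\mathbb F^{1+d}$ having some coordinate equal to $a$. A *label* of row $a$ is a function $f=(f_1,f_2,f_3):C_a\to\mathbb F^3$ satisfying:

* **(L1)** $f(a,\cdot)=\Psi(a,w)$ for some $w\in\mathbb F^\ell$.
* **(L2)** On each hyperplane $z_j=a$, the function $f$ is polynomial, of degree below $2q$ in $y$ and below $Q$ in each other variable.
* **(L3)** If $z$ has a coordinate equal to $a$, then $f_2(i,z)=0$ for all $i\in[q]$, and $\sum_{i=1}^qf_3(i,z)=b(z)$.

A row has at most $p^{\ell+6dqQ^{d-1}}$ labels. So all labels can be listed in time $2^{O(\nu^{1-c})}$, where $c=1/(3d)$. Two labels are *consistent* if they agree on their common domain.

**Lemma 8.** If the formula is satisfiable, all rows can be given pairwise consistent labels. If some $Q$ distinct rows have pairwise consistent labels, the formula is satisfiable.

*Proof.* Given a solution, take $W(y)$ of degree below $q$ with $W(i)=w_i$. Restrict the function $(y,z)\mapsto\Psi(y,W(y))(z)$ to each $C_a$.

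Conversely, let $S$ be the set of $Q$ rows, and glue their labels into one function $f$. For $z\in S^d$, the map $y\mapsto f(y,z)$ has degree below $2q$ by (L2). Interpolation over $S^d$ gives a $\mathcal V$-valued polynomial $P(y)$ of degree below $2q$ that equals $f$ on $\mathbb F\times S^d$.

An element of $\mathcal V$ is determined by its values on $S^d$. So (L1) and (L3) give vectors $w^a$ with
$$P(a)=\Psi(a,w^a)\ \ (a\in S),\qquad P_2(i)=0\ \ (i\in[q]),\qquad\sum_{i=1}^qP_3(i)=b.$$
Let $W(y)$ consist of the first $\ell$ coefficients of $P_1(y)$, so that $W(a)=w^a$. The polynomial $P(y)-\Psi(y,W(y))$ has degree below $4q\le Q$ and vanishes on $S$. It is therefore zero. Hence $W(1),\dots,W(q)$ are Boolean and solve the system. ∎

### 3.2 A sparse agreement theorem

For a set $e$ of rows, write $C_e=\bigcap_{a\in e}C_a$. An *agreement graph* is a simple graph whose vertices are labels. Each edge *carries* a set of $h$ rows, subject to two conditions.

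* **(A1)** If an edge carries $e$, its endpoints belong to two different rows of $e$ and agree on $C_e$.
* **(A2)** For two distinct edges at a label $f$, the only row carried by both is the row of $f$.

A row may contribute many vertices.

**Lemma 9.** If the formula is unsatisfiable, every agreement graph on a vertex set $V$ with $|V|\le t^2$ has $O(\nu^4|V|)$ edges.

That many short paths force agreement is an idea of Raz–Safra [11] and Dinur–Manurangsi [12]. The closed-walk estimate follows Janzer [13] and the weighted version of Kim, Lee, Liu and Tran [14].

*Proof.* Subgraphs of agreement graphs are agreement graphs. So it suffices to show that the minimum degree $\delta$ is $O(\nu^4)$. Assume $\delta\ge1$.

Define $M(u,v)=(\deg u\deg v)^{-1/2}$ on edges and $M(u,v)=0$ elsewhere. Let
$$\tau_j=\operatorname{tr}M^{2j}=\sum_{u,v}M^j(u,v)^2.$$
Since $1$ is an eigenvalue of $M$, we have $\tau_m\ge1$. Hölder's inequality on the eigenvalues gives
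$$\tau_{m-1}\le|V|^{1/m}\tau_m^{1-1/m}\le\nu^2\tau_m.$$

Sample a closed walk $(x_i)_{i\in\mathbb Z/2m}$ with probability $\tau_m^{-1}\prod_iM(x_i,x_{i+1})$. The distribution is invariant under rotations and reflections. Given $(x_0,x_m)$, the two *halves* $x_0,x_1,\dots,x_m$ and $x_0,x_{-1},\dots,x_{-m}$ are independent and identically distributed.

**Step 1: the halves rarely share a row.** Let $E$ be the event that the edge $x_0x_1$ carries a row, other than that of $x_0$, which is also carried on the second half. Given the second half, (A2) leaves at most $hm$ choices of $x_1$ for which $E$ holds. Thus
$$\begin{aligned}\tau_m\Pr[E]&\le hm\sum_{u,v}M^m(u,v)\max_{u'}M(u,u')M^{m-1}(u',v)\\&\le hm\sqrt{\tau_m}\Big(\sum_{u,u',v}M(u,u')^2M^{m-1}(u',v)^2\Big)^{1/2}\\&\le hm\sqrt{\tau_m\tau_{m-1}/\delta}.\end{aligned}$$
Here we used Cauchy–Schwarz and then $\sum_uM(u,u')^2\le1/\delta$.

Call the walk *degenerate* if one of its $4m$ rotations and reflections satisfies $E$. This has probability at most $\gamma=4hm^2\nu/\sqrt\delta$. The walk is degenerate in each of the following two situations.

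*(i) The labels $x_0$ and $x_m$ have the same row.* Base the walk at $x_1$, with first edge $x_1x_0$. That edge carries the row in question, which is not the row of $x_1$. The opposite half passes through $x_m$, so it carries the same row.

*(ii) Both halves carry a row $a$ different from the rows of $x_0$ and $x_m$.* Let $i$ and $i'$ be the positions of the first edges carrying $a$ on the two halves. After exchanging the roles of $x_0$ and $x_m$ if necessary, $i+i'\le m+1$. The label $x_{i-1}$ is not in row $a$. Base the walk there, with first edge $x_{i-1}x_i$. The opposite half carries $a$ within $i-1+i'\le m$ edges.

**Step 2: inconsistent labels are separated by few rows.** Let $u,v$ be inconsistent labels of distinct rows $a,a'$, and take a point where they differ. Keep fixed one coordinate equal to $a$ and one equal to $a'$. Let $r=d-2$ of the other $z$-coordinates vary, and fix the remaining coordinate. By (L1) and (L2), some component of $u-v$ becomes a nonzero polynomial $D$ with individual degrees below $Q$.

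We claim that every $u$–$v$ walk of length $m$ carries a row of $Z_D\setminus\{a,a'\}$. Otherwise, list the at most $hm=r$ rows it carries other than $a,a'$, and extend the list to $r$ distinct rows outside $Z_D$. Substitute these for the varying coordinates. The resulting point lies in $C_e$ for every set $e$ carried on the walk. By (A1), $u$ and $v$ agree there, contradicting Lemma 7.

**Step 3: finding many consistent labels.** Call a pair of labels *bad* if they share a row or are inconsistent. Condition on any bad value of $(x_0,x_m)$. If the rows coincide, the walk is degenerate by (i). Otherwise, let each half select its least row in the set given by Step 2. The two selections are independent and identically distributed, so they coincide with probability at least $1/\Lambda$. In that event (ii) applies. Hence
$$\Pr[(x_0,x_m)\text{ is bad}]\le\Lambda\gamma.$$

By rotation, the same bound holds for $(x_{m/2},x_{-m/2})$, the midpoints of the two halves. Now sample $(x_0,x_m)$, and then $Q$ conditionally independent midpoints. Each pair of them is bad with probability at most $\Lambda\gamma$. By Lemma 8 some pair is always bad, so $Q^2\Lambda\gamma\ge1$. Since $Q^2\Lambda=2rQ^d=O(\nu)$, we get $\delta=O(\nu^4)$. ∎

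### 3.3 Proof of Theorem 2

**Cells.** Split the rows into classes $R_1,\dots,R_h$ of size $t$. Draw $k_0=\lfloor t^2/(100h^2)\rfloor$ independent uniform tuples from $R_1\times\dots\times R_h$. Delete every draw that shares at least two rows with another draw. Call the survivors *cells*, and let $k$ be their number. The expected number of deletions is at most $k_0/200$, so $k\ge k_0/2$ with probability at least $0.99$.

With probability $1-o(1)$, all choices of $S_i\subseteq R_i$ satisfy
$$\#\{\text{cells in }S_1\times\dots\times S_h\}\ \le\ 6t^{2-h}\prod_i|S_i|+3\log_2(ht)\sum_i|S_i|.\tag{3}$$
Indeed, a binomial variable with mean $\mu$ reaches $y\ge6\mu$ with probability at most $2^{-y}$. There are at most $(ht)^j$ choices with $\sum_i|S_i|=j$, and each fails with probability at most $(ht)^{-3j}$. Assume both events hold.

**The instance.** Let $s=\lceil t^{h/(h-1)}\rceil$. The requests are the pairs $(e,j)$ with $e$ a cell and $j\in[s]$. The target is $k$. Thus
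$$n=ks=\Theta(t^{2+h/(h-1)})=\Theta(t^{1/\alpha}).$$

For a label $f$ of a row in the cell $e$, call $f|_{C_e}$ its *symbol* at $e$. For every cell $e$ and symbol $\sigma$ at $e$, choose an independent uniform hash value $g(e,\sigma)\in[s]$. For each label $f$ of a row $a\in R_i$, layer $i$ contains the unit-cost set
$$\big\{\big(e,\ g(e,f|_{C_e})\big):\ e\text{ a cell containing }a\big\}.$$
The construction takes time $2^{O(\nu^{1-c})}$.

**Satisfiable formulas.** The $ht$ labels from Lemma 8 cover one request of each cell in all layers. So $\mathrm{opt}\le ht$.

**Unsatisfiable formulas.** Put $T=t^2/\nu^5$. We show that, with probability $1-o(1)$ over $g$, no set $X$ of at most $T$ labels is feasible.

Call a request that $X$ covers in all layers *genuine* if it is covered by two labels of $X$ that have different rows and the same symbol. Otherwise call it *accidental*.

For each genuine request, join one such pair by an edge carrying its cell. A label covers at most one request per cell, and distinct cells share at most one row. So the result is an agreement graph. By Lemma 9 there are $O(\nu^4T)$ genuine requests, for every $X$ and every $g$.

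To count accidental requests, fix $X$, and let $T_a$ be the number of its labels in row $a$. Only cells whose rows all have $T_a\ge1$ matter. Group these cells by the vector $(j_1,\dots,j_h)$ of values $\lfloor\log_2T_a\rfloor$. There are $J=O(\log^h\nu)$ groups. Each consists of the cells in a product $\prod_iS_i$ with $|S_i|2^{j_i}\le T$.

Call a group *sparse* if it has at most $6\log_2(ht)\sum_i|S_i|$ cells. Each of its cells contains at most $\min_i2^{j_i+1}$ requests covered in all layers. So the sparse groups together contain $O(JT\log\nu)=o(\nu T)$ such requests.

By (3), every other group has at most $12t^{2-h}\prod_i|S_i|$ cells. A *candidate* is a cell of such a group together with one label of $X$ in each of its rows, where the $h$ symbols are pairwise distinct. There are at most $12\cdot2^hJ\,t^{2-h}T^h$ candidates. A candidate *succeeds* if its $h$ hash values coincide, which has probability $s^{1-h}\le t^{-h}$. The expected number of successes is therefore
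$$\mu\le12\cdot2^hJ\,T\,(T/t^2)^{h-1}\le T.$$

Distinct accidental requests in these groups give successful candidates that use disjoint sets of hash arguments, because their cells or their hash values differ. Candidates with disjoint arguments succeed independently. So for $y=\nu T$, the probability of at least $y$ such requests is at most $\mu^y/y!\le2^{-\nu T}$. There are only $2^{O(T\nu^{1-c})}$ choices of $X$, and a union bound applies.

Thus, with probability $1-o(1)$, every $X$ covers only $O(\nu^4T)=O(t^2/\nu)<k$ requests in all layers. Hence $\mathrm{opt}>T$, where an infeasible instance has $\mathrm{opt}=\infty$.

**The gap.** The ratio between the two cases is at least $T/(ht)=t^{1-5/m}/h$. This exceeds $n^{\alpha-\varepsilon}=\Theta(t^{1-\varepsilon/\alpha})$ for large $\nu$. A polynomial-time $n^{\alpha-\varepsilon}$-approximation would therefore decide 3SAT with bounded error in time $2^{O(\nu^{1-c})}$. ∎

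## 4. Hardness in terms of $k$

We adapt Manurangsi's partial-assignment graph and his count of its bicliques [6]. The new step passes from bicliques to all regular bipartite graphs, which makes every small subgraph sparse. We use three known theorems.

* **Quasi-linear PCP** ([15]; see [12] for the bounded-occurrence form). There are constants $\eta,\Delta>0$ and a polynomial-time map from 3CNF formulas with $\nu$ clauses to 3CNF formulas with $M\le\nu\log^{O(1)}\nu$ variables, each in at most $\Delta$ clauses. The map preserves satisfiability. If the input is unsatisfiable, every assignment violates at least $\eta M$ clauses of the output. By taking disjoint copies we may assume $M\ge\nu$.
* **Galvin–Tetali** [16]. Let $H$ be a graph, with loops allowed. Let $\mu(J)$ be the probability that a uniformly random map $V(J)\to V(H)$ is a homomorphism. If $J$ is $r$-regular and bipartite with $v$ vertices, then $\mu(J)\le\mu(K_{r,r})^{v/(2r)}$.
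* **Regular subgraphs** [17]. There is an absolute constant $C_0$ such that every graph with $v\ge2$ vertices and at least $C_0r^2v\log v$ edges has a nonempty $r$-regular subgraph.

Apply the PCP theorem, and put
$$R=\lceil M^{1/10}\rceil,\qquad r=R^4,\qquad\kappa=(1-1/R)^M,\qquad\eta'=\eta/(6\Delta).$$
View $x\in\{0,\dots,R-1\}^M$ as a partial assignment: entries $0$ and $1$ are values, and all other entries are blanks. Call $x$ *valid* if it does not set all the literals of any clause to false. Let $H$ be the graph on all these strings in which two strings, possibly equal, are adjacent when both are valid and they give no variable opposite values.

**Lemma 10.** If the formula is unsatisfiable and $M$ is large, then $\mu(K_{r,r})^{1/(2r)}\le\kappa\,e^{-\eta'M/(4R^3)}$.

*Proof.* For a homomorphism from $K_{r,r}$, let $A_i,B_i\subseteq\{0,1\}$ be the sets of values given to variable $i$ on the two sides. There are at most $16^M$ patterns $(A,B)$. Fix one that occurs. Let $\pi_A$ be the probability that a uniform string is valid and uses only values allowed by $A$, and define $\pi_B$ likewise. The pattern contributes at most $(\pi_A\pi_B)^r$ to $\mu(K_{r,r})$. We claim that
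$$\pi_A\pi_B\le\kappa^2e^{-\eta'M/R^3}.\tag{4}$$

Call variable $i$ *tight* if $A_i=B_i$ is a singleton. Ignoring validity, a tight variable contributes the factor $(1-1/R)^2$ to $\pi_A\pi_B$. For any other variable, $A_i$ or $B_i$ is empty, so its factor is at most
$$1-2/R\le(1-1/R)^2(1-R^{-2}).$$
This proves (4) if at least $\eta M/(2\Delta)$ variables are not tight.

Otherwise, the values of the tight variables falsify at least $\eta M/2$ clauses that contain only tight variables. At least $\eta'M$ of these clauses are pairwise variable-disjoint. Conditioned on using only values allowed by $A$, a uniform string falsifies each of them independently with probability at least $R^{-3}$. Validity therefore contributes a further factor of at most $e^{-\eta'M/R^3}$, which proves (4).

Sum over the patterns and take the $2r$-th root. The factor $16^{M/(2r)}=e^{O(M/R^4)}$ is absorbed for large $M$. ∎

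**Lemma 11.** Fix positive integers $h$ and $C$, and let $t=M^C$ and $k=t^h$. In randomized time $2^{O(M^{0.9})}$ we can construct a graph $G$ such that, with probability $1-o(1)$:

* if the formula is satisfiable, $G$ has a clique of size $ht$;
* otherwise, every nonempty subgraph of $G$ with at most $k$ vertices has a vertex of degree at most $M$.

*Proof.* Sample $\lceil2ht/\kappa\rceil=2^{O(M/R)}$ independent uniform strings. The vertices of $G$ are the samples, and distinct samples are adjacent when their strings are adjacent in $H$.

A sample is compatible with a fixed satisfying assignment with probability $\kappa$, and the compatible samples form a clique. A Chernoff bound gives the first claim.

Suppose the formula is unsatisfiable. There are at most $v^{rv}$ labelled $r$-regular graphs on $v$ vertices. By Lemma 10 and Galvin–Tetali, the expected number of nonempty $r$-regular bipartite subgraphs of $G$ with at most $k$ vertices is at most
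$$\sum_{v\ge1}\Big(3ht\,k^r\,e^{-\eta'M/(4R^3)}\Big)^v=o(1).$$
Here we used $r\log k=O(M^{0.4}\log M)$ and $M/R^3=\Theta(M^{0.7})$.

Assume no such subgraph exists. Every graph has a bipartite subgraph with at least half of its edges. So, by the regular subgraph theorem, every subgraph of $G$ with at most $k$ vertices has average degree $O(r^2\log k)=O(M^{0.8}\log M)$. This is at most $M$ for large $M$. ∎

**Proof of Theorem 3.** Take $G$ from Lemma 11 with $C>1/\varepsilon$. The requests are the ordered $h$-cliques of $G$, and the target is $k=t^h$. For each vertex $u$, layer $i$ has a unit-cost set consisting of the requests whose $i$-th entry is $u$.

If the formula is satisfiable, split an $ht$-clique into $h$ parts of size $t$, and buy the $i$-th part in layer $i$. This covers $k$ requests at cost $ht$.

If the formula is unsatisfiable, any $v\le k$ vertices induce an $M$-degenerate graph. Such a graph has at most $h!\,vM^{h-1}$ ordered $h$-cliques. Thus $\mathrm{opt}\ge k/(h!\,M^{h-1})$. The gap is
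$$\Omega\big((t/M)^{h-1}\big)=\Omega\big(k^{\theta(1-1/C)}\big)=\omega(k^{\theta-\varepsilon}).$$
The reduction takes time $2^{O(\nu^{0.95})}$, which proves the theorem for set cover.

For the metric problems, place each request in layer $i$ at the location given by its $i$-th entry. Distinct locations are at distance $1$. A request set occupying $v$ locations has a minimum spanning tree of cost $v-1$. If each location has a facility of opening cost $1$, serving that set costs exactly $v$. So the two optima are $\mathrm{opt}-h$ and $\mathrm{opt}$, and the gap persists. ∎

## 5. Scope

Theorem 1 is unconditional, while Theorems 2 and 3 depend on randomized SH. The hard instances have size superpolynomial in the parameter being measured, so they do not give polynomial hardness in terms of $N$. The optimal exponent of $n$ remains open for Intersection $k$-MST and for metric facility location.
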